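# Completion of the chiral phase transition in an expanding quark antiquark plasma

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the late time fate of a finite quark antiquark plasma in the Hartree transport theory of the Nambu–Jona-Lasinio model, without assuming any symmetry or a small interaction. If cold quark matter has positive pressure at all densities, no droplet survives from any locally thermal initial state. The region where the quark mass differs appreciably from its vacuum value shrinks at least as a power of time, and the density profile becomes self-similar. For the parameters with which Abada and Aichelin proposed droplet formation, its volume is O(t^{-1/2}). The pressure criterion is sharp among dynamics which obey the conservation laws. For stronger couplings we bound the droplet volume in terms of the initial distribution.

---

The quark gluon plasma is observed only through hadrons which are detected long after it has disappeared. One proposed signal is its breakup into droplets, which would leave large fluctuations in the final state. Whether droplets form cannot be read off a phase diagram alone, because the plasma expands quickly and need not stay in equilibrium.

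Abada and Aichelin [1] approached this question with the Vlasov equation of the Nambu–Jona-Lasinio (NJL) model [2]. They followed one fireball for about 2 fm/c and found an expanding shell. They argued that the attraction between the quarks breaks the shell into droplets, while noting that their calculation could not establish this. Greiner and Rischke [3] showed that free streaming already produces the shell. In later simulations the chirally restored region disappears [4,5], but these impose spherical or cylindrical symmetry, which forbids a breakup. Three-dimensional simulations with a first order transition do find clumps [6,7]. Static self-bound matter has been studied for quarks [8] and for quark antiquark mixtures [9]. To our knowledge, no earlier result decides the fate of a general finite fireball.

In this work we derive a decay law which holds for all solutions, however far they are from equilibrium. It shows that the mean field of Ref. [1] cannot hold any droplet together if the plasma was initially thermal.

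Let $f$ and $\tilde f$ be the occupation numbers of quarks and antiquarks. Their sum $F$ obeys

$$
\partial_tF+\frac{\mathbf p}{E}\cdot\nabla_rF-\nabla_rE\cdot\nabla_pF=0,\qquad E=\sqrt{p^2+M^2(\mathbf r,t)} .\tag{1}
$$

We take two flavors and three colors. Momenta are measured in units of the cutoff $\Lambda$ and densities in units of $3\Lambda^3/\pi^2$, and we write $\int_p=\int d^3p/2\pi$. The constituent mass $M>0$ solves the gap equation

$$
\int_p\frac FE=S(M),\qquad S(M)\equiv\int_{p<1}\frac1E-a+\frac bM .\tag{2}
$$

Here $a=\pi^2/(3g^2\Lambda^2)$ and $b=am/\Lambda$, with coupling $g$ and current mass $m>0$. As in the algorithm of Ref. [1] and in Ref. [5], the cutoff acts only on the Dirac sea. The left side of Eq. (2) is then a Lorentz scalar. The function $S$ decreases strictly from $+\infty$ to $-a$, and its zero is the vacuum mass $M_0$. Hence $M\le M_0$ everywhere.

For a locally thermal state with chemical potential $\mu_q$ one has, in the local rest frame,

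$$
F=1-\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\mu_q/T)}<1 .
$$

The Pauli principle alone would allow $F=2$. Quarks and antiquarks follow the same trajectories, so the stronger bound persists in time. It also survives a truncation of the initial momenta. We assume from now on

$$
0\le F\le\eta\le1 ,
$$

where the choice $\eta=1$ covers all thermal initial states.

This bound makes the solution of Eq. (2) unique. The function $G=S-\int_pF/E$ is positive for small $M$ and negative for $M>M_0$. Since $\theta(1-p)-F$ has the sign of $1-p$, at any zero of $G$

$$
-\frac{G'}{M}=\int_p\frac{\theta(1-p)-F}{E^3}+\frac b{M^3}\ge\frac{a-b/M}{1+M^2}+\frac b{M^3}\ge\frac a{1+M^2}>0 .\tag{3}
$$

Thus there is exactly one zero.

With the potential $U(M)=\int_M^{M_0}M'S(M')\,dM'\ge0$ we define

$$
N^\mu=\int_p\frac{p^\mu}{E}F,\qquad T^{\mu\nu}=\int_p\frac{p^\mu p^\nu}{E}F+g^{\mu\nu}U,\qquad g^{\mu\nu}={\rm diag}(1,-1,-1,-1).
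$$

By Eq. (1) the kinetic part of $T^{\mu\nu}$ has divergence $M\partial^\nu M\int_pF/E$, which equals $-\partial^\nu U$ by Eq. (2). Therefore (cf. Ref. [4])

$$
\partial_\mu N^\mu=0,\qquad\partial_\mu T^{\mu\nu}=0 .\tag{4}
$$

By a *fireball* we mean any pair $(F,M)$ which satisfies $0\le F\le\eta$ and Eqs. (2) and (4), is vacuum for $r>R+t$, and has finite energy $\mathcal E$ and finite number $\mathcal N$ of quarks plus antiquarks. Equation (4) is needed only in the sense of distributions, with estimates then holding for almost every $t$. Shocks and sharp phase boundaries are thus allowed, and every solution of Eq. (1) with such initial data is included.

A simple consideration suggests what to expect. A droplet in vacuum must have zero mean pressure. At given $M$ the gap equation fixes $\int_pF/E$, and the pressure should then be smallest when the lowest momenta are filled. We therefore consider cold matter, $F_c=\eta\,\theta(k-p)$, with

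$$
n=\tfrac23\eta k^3,\qquad\mu=\sqrt{k^2+M^2}.
$$

By Eq. (3), $M$ decreases smoothly from $M_0$ to $0$ as $k$ grows from $0$ to $\infty$. Let $P(M)$ be the pressure of this matter and $X(M)=T^{00}-M_0n$ its excess energy density. Elementary integration gives

$$
P=\tfrac14\mu n-W,\qquad X=(\mu-M_0)n-P,\qquad dP=n\,d\mu,\qquad dX=(\mu-M_0)\,dn ,\tag{5}
$$

where $W=U+M^2S/4$. With $E_1(M)=\sqrt{1+M^2}$,

$$
4W=2E_1(M_0)-2E_1(M)-a(M_0^2-M^2)+3b(M_0-M).\tag{6}
$$

The function $W$ is decreasing, since $W'=-MS/2+M^2S'/4$. Our criterion is

$$
P(M)>0\quad\text{for all }0<M<M_0 .\tag{7}
$$

Suppose that it holds. Since $d(X/n)/dn=P/n^2$ and $X/n\to0$ for $n\to0$, we have $X>0$ and $\mu>M_0$. The ratio $3P/X$ tends to $2$ at low density, where $M_0-M=O(k^3)$, and to $1$ at high density. Hence

$$
\gamma_*=\inf_M\frac{3P}{X}\in(0,1].
$$

We measure the distance from the vacuum by

$$
\Omega(M)=U(M)-\eta\int_p(M_0-E)_+ ,\qquad z_+=\max(z,0).
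$$

One has $\Omega(M_0)=0$ and $\Omega'=-\eta M\int_{M_0<E<\mu}1/E<0$. Near $M_0$ the potential $U$ is quadratic in $\Delta=M_0-M$, with a positive coefficient, while the subtracted term is $O(\Delta^{5/2})$. Thus $\Omega\ge c\Delta^2$ on $(0,M_0]$ for some $c>0$.

We can now state the result.

**Theorem.** *If Eq. (7) holds, every fireball has the properties (i) and (ii).*

*(i) For $0<\gamma\le\gamma_*$,*

$$
\int d^3r\;\Omega\big(M(\mathbf r,t)\big)\le3\,\mathcal E\left(\frac R{t+2R}\right)^{\gamma}.\tag{8}
$$

*For each $M_1<M_0$, the region $M\le M_1$ has volume $O(t^{-\gamma})$ and contains $O(t^{-\gamma/2})$ particles.*

*(ii) The distribution of the particles in $\mathbf w=\mathbf r/(t+2R)$ converges. Averages of Lipschitz functions of $\mathbf w$ approach their limits as $O(t^{-\beta/2})$ for every $\beta<\gamma_*$.*

*Moreover:*

*(iii) For the parameters of Ref. [1], $g=0.48$ fm, $\Lambda=820$ MeV and $m=4$ MeV, Eq. (7) holds with $\eta=1$, and $\gamma_*\ge1/2$.*

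*(iv) If Eq. (7) fails, there is a fireball which is a stationary droplet.*

The derivation of (i) has two ingredients, a local inequality and a monotonic quantity. Let $u^\mu$ be any future-directed unit timelike vector. Denote by $\mathbf q$ the momentum in its rest frame, so that $E_q=p\cdot u$. The mean pressure and the excess energy density in that frame are

$$
P_u=\int_q\frac{q^2}{3E_q}F-U,\qquad X_u=\int_q(E_q-M_0)F+U .
$$

Consequently

$$
3P_u-\gamma X_u=\int_q\frac{h(E_q)}{E_q}F-(3+\gamma)U,\qquad h(E)=(1-\gamma)E^2+\gamma M_0E-M^2 .
$$

For $0\le\gamma\le1$ the function $h$ is increasing. We compare $F$ with the cold distribution $F_c(q)$ which has the same $M$. By Eq. (2), $\int_q(F-F_c)/E_q=0$, and therefore

$$
(3P_u-\gamma X_u)-(3P-\gamma X)=\int_q\frac{h(E_q)-h(\mu)}{E_q}\,(F-F_c)\ge0 .\tag{9}
$$

The sign follows because both factors are nonpositive for $q<k$ and nonnegative for $q>k$. This is the bathtub argument [10]. For $\gamma\le\gamma_*$ it gives $3P_u\ge\gamma X_u$ at every point and in every frame.

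A droplet may move with any velocity, so we choose the frame to follow a Hubble flow:

$$
x^\mu=(t+2R,\mathbf r),\qquad\tau=\sqrt{x^\mu x_\mu},\qquad u^\mu=x^\mu/\tau .
$$

Wherever there is matter, $\tau^2\ge R(2t+3R)$. Define

$$
K^\mu=T^{\mu\nu}u_\nu-M_0N^\mu ,
$$

so that $u\cdot K=X_u$. From Eq. (4), $\partial_\mu\tau=u_\mu$ and $\partial_\mu u_\nu=(g_{\mu\nu}-u_\mu u_\nu)/\tau$ we obtain

$$
\partial_\mu(\tau^\gamma K^\mu)=\tau^{\gamma-1}(\gamma X_u-3P_u)\le0 .\tag{10}
$$

Hence $\int\tau^\gamma K^0d^3r$ cannot increase. Identities of this kind underlie the dispersion estimates for the Vlasov–Poisson system [11] and the virial inequalities of relativistic kinetic theory [12]. Here it is Eq. (9) which fixes the sign in spite of the attraction.

It remains to show that $K^0=\int_p(p\cdot u-M_0)F+u^0U$ is positive. Since $d^3p/E$ is invariant,

$$
\int_p(M_0-p\cdot u)_+=u^0\int_q(M_0-E_q)_+ .
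$$

Using $F\le\eta$ we find

$$
K^0\ge u^0\Omega+\int_p(p\cdot u-M_0)_+F,\qquad X_u\ge\Omega+\int_q(E_q-M_0)_+F .\tag{11}
$$

At $t=0$ we have $\tau\ge R$ and, because $T^{00}$ dominates the momentum density, $K^0\le3R\,T^{00}/\tau$. Thus at all times

$$
\int\tau^\gamma K^0\,d^3r\le3\,\mathcal ER^\gamma .\tag{12}
$$

For $\gamma\le1$ one has $\tau^\gamma u^0=x^0\tau^{\gamma-1}\ge(x^0)^\gamma$. Equations (11) and (12) now give Eq. (8), and the volume of the region $M\le M_1$ is at most the right side of Eq. (8) divided by $\Omega(M_1)$.

To count the particles in that region, split the momenta at $p\cdot u=2M_0$:

$$
N^0\le\tfrac23(2M_0)^3u^0+\frac1{M_0}\int_p(p\cdot u-M_0)_+F .
$$

Where $M\le M_1$, Eq. (11) bounds this by a constant times $K^0$. Equation (12) and $\tau^2\ge2Rt$ then complete the proof of (i).

We turn to the shape of the expanding matter. Let $\mathbf v=\mathbf p/E$. For a smooth function $\phi$, Eq. (4) gives

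$$
\frac d{dt}\int\phi(\mathbf w)N^0d^3r=\frac1{x^0}\int d^3r\int_pF\,(\mathbf v-\mathbf w)\cdot\nabla\phi .\tag{13}
$$

The frame $u$ has velocity $\mathbf w$, so the Lorentz transformation yields $q\ge E|\mathbf v-\mathbf w|$. If $|\mathbf v-\mathbf w|>\delta$ with $0<\delta\le1$, then $q>\delta M$ and $q/E_q>\delta/\sqrt2$. Therefore

$$
\int_pF|\mathbf v-\mathbf w|\le\delta N^0+\int_{q>\delta M}F\frac q{E_q}\le\delta N^0+\frac{\sqrt2}\delta\int_qF\frac{q^2}{E_q^2}.\tag{14}
$$

The last integral is at most a constant times $X_u$. Indeed, for $E_q\ge M_0+\Delta$ we have $q^2/E_q^2\le4(E_q-M_0)/M_0$, and Eq. (11) applies. For the other momenta, $q^2\le4M_0\Delta$ and $q^2/E_q^2\le4\Delta/M_0$. They contribute $O(\Delta^{5/2})$, which is bounded by a constant times $\Omega\le X_u$.

For $0<\beta<\gamma_*$, Eq. (10) with exponent $\beta$ has a right side of at most $-(\gamma_*-\beta)\tau^{\beta-1}X_u$. Integration over space and time gives

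$$
\int dt\,(x^0)^{\beta-1}\int d^3r\,X_u\le\frac{3\,\mathcal ER^\beta}{\gamma_*-\beta}.
$$

We choose $\delta=(R/x^0)^{\beta/2}$ in Eq. (14). The integral of the absolute value of Eq. (13) from $t$ to $\infty$ is then $O(t^{-\beta/2})\sup|\nabla\phi|$, which proves (ii). A shell, or any angular pattern on it, thus freezes in the variable $\mathbf r/t$. For free quarks this is the behaviour found in Ref. [3].

We now verify the criterion for the parameters of Ref. [1], which correspond to $a=0.82688$ and $b=0.0040336$. For $\eta=1$ the gap equation of cold matter reads

$$
k\mu-M^2\ln\frac{k+\mu}M=E_1-M^2\ln\frac{1+E_1}M-a+\frac bM .\tag{15}
$$

It gives $M_0=0.394476$, or 323.5 MeV, and Eq. (6) gives $4W(0)=0.02609$. Differentiating Eq. (15), we get

$$
\frac{d\mu^2}{dk^2}=\frac\ell{\ell+k/\mu},\qquad\ell=\ln(1+E_1)-\frac1{E_1}+\frac b{2M^3}-\ln(k+\mu).\tag{16}
$$

The denominator is positive by Eq. (3). Monotonicity will reduce the inequality $6P\ge X$ to the seven rows of Table I, each of which can be checked by substitution.

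| $M$ | $k$ | $\mu$ | $10^4P$ | $10^4X$ | $\underline\ell$ |
|---|---|---|---|---|---|
| 0.36 | 0.23261 | 0.42861 | 0.88 | 1.98 | 0.22 |
| 0.33 | 0.28544 | 0.43632 | 1.77 | 4.72 | 0.13 |
| 0.28 | 0.34183 | 0.44186 | 2.90 | 9.72 | 0.04 |
| 0.25 | 0.36650 | 0.44365 | 3.42 | 12.71 | 0.04 |
| 0.22 | 0.38711 | 0.44526 | 4.00 | 15.64 | 0.04 |
| 0.15 | 0.42618 | 0.45180 | 7.03 | 22.56 | 0.02 |
| 0.08 | 0.46769 | 0.47448 | 20.84 | 33.72 | 0.35 |

**Table I.** Cold matter from Eqs. (5), (6) and (15). The last column is $\ell$, rounded down, with the term $b/2M^3$ evaluated at the mass of the preceding row ($M_0$ for the first row).

Start at any row and increase $M$ up to the preceding one. The sum of the first two terms of $\ell$ increases. As long as $\ell>0$, both $k$ and $\mu$ decrease. Hence $\ell$ stays above $\underline\ell>0$ and cannot reach zero. It follows that $\mu$, $P$ and $X$ all increase with density on $0.08\le M\le M_0$. There are three ranges to consider.

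- For $0.36\le M<M_0$ we have $\ell>0.22$, $k/\mu<0.55$ and $\mu<0.429$. Thus $d\mu^2/dk^2>0.285$. Since $\mu-M_0\le k^2/2M_0$,
$$
\frac{d(6P-X)}{dn}=\frac{2k^2}\mu\frac{d\mu^2}{dk^2}-(\mu-M_0)>k^2(1.32-1.27)>0 .
$$
As $6P-X$ vanishes at $n=0$, it is positive in this range.
- For $0.08\le M\le0.36$, the value of $6P$ in each row exceeds the value of $X$ in the next row. Hence $6P>X$ between the rows as well.
- For $M\le0.08$ we have $k>0.467$. Then $P\ge k^4/6-W(0)>0$, and $3P-X=M_0n-4W>0.0267-0.0261>0$.

This proves (iii). For these parameters the volume in which chiral symmetry remains even partly restored is $O(t^{-1/2})$, whatever the initial temperature, chemical potential, shape or flow.

For (iv), note that $P>0$ at high density. If Eq. (7) fails, $P$ therefore vanishes at some $M<M_0$. A ball of this matter at rest in vacuum has $T^{ij}=T^{0i}=N^i=0$ everywhere. It satisfies Eq. (4) and is a stationary ideal fluid droplet. The theorem is proved.

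If $\Omega<0$ somewhere, there is even a collisionless droplet. Consider

$$
\omega(M,\mu)=U-\eta\int_p(\mu-E)_+ ,
$$

and let $\mu_*<M_0$ be the infimum of the $\mu$ for which $\omega$ takes negative values on $[0,M_0]$. Then $\omega(\cdot,\mu_*)\ge0$, with a zero at some $M_*\le\mu_*$. This zero is not at $M=0$, where $\partial_M\omega=-b$. So $\partial_M\omega=0$ there, which is Eq. (2), and the pressure $-\omega$ vanishes. Take $M=M_*$ in a ball and $M=M_0$ outside. Then $F=\eta\,\theta(\mu_*-E)$ is a stationary solution of Eq. (1), with particles reflected at the surface. These are the bags of Ref. [8].

The same construction applies to $\eta=2$, that is, to equal Fermi seas of quarks and antiquarks as in Ref. [9]. For the parameters of Ref. [1] one then finds

$$
\Omega(0)=W(0)-M_0^4/3=0.00652-0.00807<0 .
$$

The model of Ref. [1] therefore does contain droplets. A thermal plasma cannot reach them, because it never exceeds $F=1$.

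How far do these conclusions extend beyond this parameter set? For any coupling, Eq. (7) holds if $\eta$ is small enough. To see this, put $\sigma=-dS/dM^2$, which decreases with $M$. Then

$$
U=\frac12\int_0^S\frac{S'\,dS'}{\sigma}\le\frac{S^2}{4\sigma(M_0)} .
$$

At fixed $M$, filling the Fermi sphere raises the kinetic pressure by $k^2ds/3$, where $s=\int_pF_c/E\le\eta k^2$. The kinetic pressure is therefore at least $S^2/6\eta$, and any $\eta<2\sigma(M_0)/3$ suffices.

Now fix an $\eta<1$ which satisfies Eq. (7), and consider a classical solution of Eq. (1) for which we know only $F\le1$. The excess $(F-\eta)_+$ has its own conserved current $N_\eta^\mu$ and a conserved total $\mathcal N_\eta$. For small $M$ we apply Eq. (9) with occupation $1$, for which $3P-\gamma X>0$ at high density. The other masses lie in a compact interval away from zero. There the integral in Eq. (9) is at least $-C\,u\cdot N_\eta$, where $C$ is the maximum of $[h(\mu)-h(M)]/M$. Hence $\tau^\gamma(K^\mu-CN_\eta^\mu/\gamma)$ has nonpositive divergence, while $K^0\ge u^0\Omega-M_0N^0_\eta$. The steps leading to Eq. (8) give

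$$
\int d^3r\,\Omega\le3\,\mathcal E\left(\frac R{t+2R}\right)^\gamma+\Big(M_0+\frac C\gamma\Big)\mathcal N_\eta .\tag{17}
$$

At any coupling, the final droplet volume is thus limited by the part of the initial distribution which lies above $\eta$. The idea is that of the Tremaine–Gunn bound [13].

Collisions which preserve Eq. (4) and the bound on $F$ are covered by the theorem. If pairs annihilate, $N^\mu$ is no longer conserved. We can then use $\partial_\mu(T^{\mu\nu}u_\nu)=-3P_u/\tau$, together with $T^{0\nu}u_\nu\ge0$ and Eq. (9) at $\gamma=0$. Under Eq. (7) this yields

$$
\int_0^\infty\frac{dt}{t+2R}\int d^3r\,P(M)\le\frac{\mathcal E}{\sqrt3}.\tag{18}
$$

A permanent droplet would make the left side diverge. Equation (18) applies, with $\eta=1$, to relaxation towards local thermal and chemical equilibrium with a common relaxation time for quarks and antiquarks, provided that energy and momentum are conserved. Such a collision term preserves $F\le1$.

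The estimates above hold for as long as a solution exists. We have not proved global existence for the continuum equation (1). On an expanding mesh, however, both existence and decay can be established.

Use $\tau$ as time, $\xi\in\{u^2=1\}$ as position and $\boldsymbol\kappa=\tau\mathbf q$ as canonical momentum. Let $\psi_j(\xi)\ge0$ be a smooth, locally finite partition of unity with compact supports, and let $V_j=\int\psi_j\,d\xi$. Transport $F$ with the Hamiltonian

$$
H=\sum_j\psi_j(\xi)\sqrt{\kappa^2/\tau^2+M_j^2}.
$$

Here $M_j$ solves Eq. (2) for the $\psi_j$-weighted average of $F$ over positions and momentum directions. This average again lies between $0$ and $\eta$.

Take compactly supported data at $\tau_0>0$. Since $|\dot\xi|\le1/\tau$, only finitely many cells are reached on a bounded time interval. On that interval $d\kappa/d\tau\le{\rm const}\,(1+\kappa)$. The cell densities are bounded, so the $M_j$ stay away from zero. Applying Eq. (3) along the straight line between two distributions shows that the $M_j$ depend on the trajectories in a Lipschitz manner. Picard iteration for the trajectories, as in Ref. [14], therefore gives a unique global solution.

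Let $X_j$ and $P_j$ be $X_u$ and $P_u$ of the cell averages, and put $\mathcal X=\tau^3\sum_jV_jX_j$. In $d\mathcal X/d\tau$ the transport term vanishes, and the terms containing $dM_j/d\tau$ cancel by Eq. (2). What remains is

$$
\frac{d\mathcal X}{d\tau}=-3\tau^2\sum_jV_jP_j\le-\frac{\gamma\mathcal X}\tau ,
$$

where we used Eqs. (7) and (9). With Eq. (11),

$$
\tau^3\sum_jV_j\,\Omega(M_j)\le\mathcal X(\tau_0)\,(\tau_0/\tau)^\gamma .\tag{19}
$$

The constant $\mathcal X(\tau_0)$ is at most the phase space integral of $qF$ plus $U(0)$ times the volume of the initially occupied cells. The bound is therefore uniform as the mesh is refined.

The picture which emerges is that the criterion (7), which refers only to cold matter, controls the end of the chiral transition far from equilibrium. When it holds, the mean field can deform the shell but cannot bind any part of it. Our constants are too large to reproduce the few fm/c seen in simulations, and we do not exclude short-lived clumps at early times. Nor do we claim that the exponent is optimal. For strictly collisionless motion there also remains a window of couplings, in which $P$ has a zero but $\Omega\ge0$. There Eq. (17) applies, but whether permanent droplets form is open.

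**References**

[1] A. Abada and J. Aichelin, Phys. Rev. Lett. **74**, 3130 (1995), hep-ph/9404303.

[2] W.-M. Zhang and L. Wilets, Phys. Rev. C **45**, 1900 (1992).

[3] C. Greiner and D.-H. Rischke, *Shell-like structures in an expanding quark-antiquark plasma*, nucl-th/9604044.

[4] P. Rehberg and J. Hüfner, *A numerical study of an expanding plasma of quarks in a chiral model*, hep-ph/9708460.

[5] Z. Wang, S. Shi and P. Zhuang, *Chiral phase transition in an expanding quark system*, arXiv:2005.14465.

[6] F. Li and C. M. Ko, Phys. Rev. C **95**, 055203 (2017).

[7] C. Herold, M. Nahrgang, I. Mishustin and M. Bleicher, *Formation of droplets with high baryon density at the QCD phase transition in expanding matter*, arXiv:1304.5372.

[8] M. Buballa, *The problem of matter stability in the Nambu–Jona-Lasinio model*, nucl-th/9609044.

[9] I. N. Mishustin, L. M. Satarov, H. Stöcker and W. Greiner, *Metastable quark-antiquark droplets within the Nambu–Jona-Lasinio model*, hep-ph/9812319.

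[10] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Theorem 1.14.

[11] R. Illner and G. Rein, Math. Methods Appl. Sci. **19**, 1409 (1996); B. Perthame, Commun. Partial Differ. Equ. **21**, 659 (1996).

[12] S. Calogero, J. Calvo, Ó. Sánchez and J. Soler, *Virial inequalities for steady states in relativistic galactic dynamics*, arXiv:0912.3240.

[13] S. Tremaine and J. E. Gunn, Phys. Rev. Lett. **42**, 407 (1979).

[14] R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).
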